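\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mdeg}{mdeg}

\begin{document}

\title[Central rational functions of generic matrices]{Central rational functions and linear relations for generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

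\subjclass[2020]{Primary 16R30; secondary 16K20, 43A25, 68Q17}
\keywords{Central polynomials, generic division algebras, noncommutative rational functions, McMillan degree, uncertainty principle}

\begin{abstract}
We prove that the least McMillan degree of a noncommutative rational function which is scalar-valued and non-constant on complex $n\times n$ matrices lies between $n^2$ and $n^2+n+1$. More generally, for a prime $p$ and $2\le s\le p+1$, we consider $s$ rational functions which are linearly dependent at every tuple of $p\times p$ matrices but satisfy no constant linear relation there. We show that their least joint degree is $p(p+2-s)$, up to an additive error of at most $p+2$. The proof rests on a sharp uncertainty principle for the generic division algebra. Formanek's problem on the ordinary degree of central polynomials remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
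\tableofcontents

\section{Introduction}

A \emph{central polynomial} for the matrix algebra $\M_n(\CC)$ is a noncommutative polynomial whose values on $\M_n(\CC)$ are scalar matrices and are not all equal. Answering a question of Kaplansky, Formanek \cite{For72} and Razmyslov \cite{Raz73} showed that central polynomials exist for every $n$. It is not known how complicated they must be. Formanek's example has degree $n^2$, and he conjectured that the least possible degree is $(n^2+3n-2)/2$ (see \cite{For91}). Drensky \cite{Dre95} constructed examples of degree $(n-1)^2+4$ for $n\geq 3$. The lower bounds that we know of are linear in $n$.

The same question can be asked for noncommutative rational functions. For these, the standard notion of degree is the \emph{McMillan degree}: the least size of a linear pencil $L$ such that the function equals $uL^{-1}v$ for constant vectors $u$ and $v$. In this paper we answer the question for the McMillan degree, up to a term of lower order.

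This falls short of solving Formanek's problem. The McMillan degree of a polynomial can be far larger than its ordinary degree, so we obtain no new bound for the latter. We also do not know whether the rational version of the question has been posed in print.

Let $D_n$ be the division algebra generated by $m\geq 2$ generic $n\times n$ matrices, and let $Z_n$ be its center (see Section \ref{sec-prelim}). There are two notions of linear dependence for elements $r_1,\dots,r_s\in D_n$.
\begin{itemize}
\item They are dependent over $\CC$ if a single non-trivial linear relation holds for all their values.
\item They are dependent over $Z_n$ if and only if the matrices $r_1(X),\dots,r_s(X)$ are linearly dependent at every point $X$ where they are defined.
\end{itemize}
We call $(r_1,\dots,r_s)$ a \emph{moving relation} if it is dependent over $Z_n$ and independent over $\CC$. For example, $(1,r)$ is a moving relation exactly when $r$ is central and non-constant. By the Cayley--Hamilton theorem, $(1,X,\dots,X^n)$ is a moving relation for a generic matrix $X$. We write $\mdeg(r_1,\dots,r_s)$ for the joint McMillan degree (cf.~Definition \ref{def-degree}).

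\subsection*{The degree of a moving relation}
Our main result determines, in prime size, how much it costs to shorten the Cayley--Hamilton relation.

\begin{theorem}[{Theorems \ref{thm-lower} and \ref{thm-upper}}]\label{thm-intro-main}
Let $p$ be a prime and $2\le s\le p+1$.
\begin{enumerate}
\item Every moving relation $(r_1,\dots,r_s)$ in $D_p$ satisfies
\[\mdeg(r_1,\dots,r_s)\geq p(p+2-s).\]
\item If $m\geq p+3-s$, there is a moving relation with $s$ terms and of degree at most $p(p+2-s)+p+2$.
\end{enumerate}
\end{theorem}

Thus, up to the stated error, each term removed from the Cayley--Hamilton relation raises the degree by $p$. Theorem \ref{thm-lower} gives a lower bound for every $n$, which depends on the divisors of $n^2$. For relations with two terms the divisors play no role, and we obtain the following.

\begin{theorem}[{Theorem \ref{thm-central}}]\label{thm-intro-central}
Let $n\geq 2$. Every non-constant central element of $D_n$ has McMillan degree at least $n^2$. Each coefficient of the characteristic polynomial of a generic matrix has McMillan degree at most $2n^2+n$, and at most $n^2+n+1$ if $m\geq n+1$.
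\end{theorem}

\subsection*{An uncertainty principle for generic matrices}
We prove Theorem \ref{thm-intro-main}(1) by differentiating the relation. Since the coefficients move, this produces a non-zero operator $\xi\mapsto\sum a_i\xi b_i$ on $D_p$ with at most $s-1$ terms, whose rank is at most the degree of the relation. The next result shows that such an operator cannot have both few terms and small rank.

\begin{theorem}[{Theorem \ref{thm-uncertainty} and Proposition \ref{prop-sharp}}]\label{thm-intro-uncertainty}
Let $p$ be a prime, $1\le t\le p$ and $a_i,b_i\in D_p$. If the equation
\[a_1\xi b_1+\dots+a_t\xi b_t=0\]
does not hold for all $\xi\in D_p$, then its space of solutions has dimension at most $(t-1)p$ over $Z_p$. This bound is attained for every $t$.
\end{theorem}

\subsection*{Related work}
Pointwise linear dependence of noncommutative polynomials and rational functions is studied in \cite{CHSY03,BK13,Vol18}. These papers show that pointwise dependence on sufficiently large matrices implies dependence over the constants. Here the size of the matrices is fixed, and we ask for the smallest example in which the implication fails.

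The passage between the two kinds of operators in Lemma \ref{lem-transform} is the transform that Razmyslov \cite{Raz73} used to construct central polynomials. Specializing the generic division algebra to a totally ramified one goes back to Amitsur \cite{Ami72}. The Fourier-analytic input is a theorem of Meshulam \cite{Mes06}, which extends Tao's uncertainty principle for groups of prime order \cite{Tao05}. Our examples adapt the Cayley--Hamilton construction with which Derksen and Makam \cite{DM17} produce pencils that are invertible over the free skew field but singular on all matrices of a given size. Division algebras are also used to bound the size of matrices needed to invert a pencil \cite{IQS17,DM17}, and in the analogous problem for generalized theta functions \cite{Zha26}.

\subsection*{Plan of the paper}
Section \ref{sec-prelim} recalls generic division algebras, realizations and Meshulam's inequality. Section \ref{sec-uncertainty} proves the uncertainty principle, and Section \ref{sec-relations} proves both halves of Theorem \ref{thm-intro-main}. Central and power-central functions are treated in Section \ref{sec-central}.

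\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$, and $n,m\geq 2$ throughout.
\item We fix a primitive $n$-th root of unity $\zeta$.
\item When $n$ is understood, we write $D$ and $Z$ for $D_n$ and $Z_n$.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Generic division algebras}
Let $\KK$ be the function field of $\M_n(\CC)^m$ and let $X_1,\dots,X_m\in\M_n(\KK)$ be the generic matrices. We use the following standard facts, due to Amitsur and Procesi; see \cite{For91}.
\begin{itemize}
\item The $\CC$-algebra generated by $X_1,\dots,X_m$ is a domain. Its ring of central fractions $D$ is a division algebra of dimension $n^2$ over its center $Z$.
\item The algebra $D$ consists of all rational maps $\M_n(\CC)^m\dashrightarrow\M_n(\CC)$ that are equivariant under simultaneous conjugation, and $Z$ is the field of invariant rational functions.
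\item We have $D\otimes_Z\KK=\M_n(\KK)$. In particular, elements of $D$ are independent over $Z$ if and only if their values at some point are linearly independent.
\end{itemize}
Since $D$ is central simple, the map
\begin{equation}\label{eq-azumaya}
D\otimes_Z D^{\mathrm{op}}\to\End_Z(D),\qquad a\otimes b\mapsto(\xi\mapsto a\xi b)
\end{equation}
is an isomorphism. We say that an operator has \emph{length at most $t$} if it has the form $\xi\mapsto\sum_{i=1}^t a_i\xi b_i$.

\subsection{Realizations}
\begin{definition}\label{def-degree}
A \emph{realization of size $N$} of $(r_1,\dots,r_s)\in D^s$ consists of a pencil
\[L=A_0+A_1X_1+\dots+A_mX_m,\qquad A_i\in\M_N(\CC),\]
which is invertible in $\M_N(D)$, a complex row vector $u$ and complex column vectors $v_1,\dots,v_s$, such that
\[r_l=uL^{-1}v_l\qquad(1\le l\le s).\]
The \emph{McMillan degree} $\mdeg(r_1,\dots,r_s)$ is the least size of a realization.
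\end{definition}

Equivalently, the $r_l$ are constant linear combinations of the entries of the unique solution $z\in D^N$ of the system $zL=u$. Every element of $D$ has a realization, by the usual constructions for sums, products and inverses; see \cite{CR99,Vol18}. Note that we only require the equalities $r_l=uL^{-1}v_l$ to hold on $n\times n$ matrices.

\subsection{The uncertainty principle for finite abelian groups}
Define $\vartheta_n\colon[1,n^2]\to\mathbb{R}$ by
\[\vartheta_n(t)=\frac{n^2}{d_1d_2}(d_1+d_2-t)\qquad\text{for } d_1\le t\le d_2,\]
where $d_1<d_2$ are consecutive divisors of $n^2$. This is the piecewise linear interpolation of the values $n^2/d$ at the divisors $d$ of $n^2$. It is decreasing, and $\vartheta_n(t)\geq n^2/t$. We have $\vartheta_n(1)=n^2$, and for a prime $p$ we have
\begin{equation}\label{eq-prime}
\vartheta_p(t)=p(p+1-t)\qquad(1\le t\le p).
\end{equation}
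We need the following case of the main theorem of \cite{Mes06}.

\begin{theorem}[{\cite{Mes06}}]\label{thm-meshulam}
Let $G$ be an abelian group of order $n^2$ and let $1\le t\le n^2$. If $\varphi\colon G\to\CC$ is a non-zero linear combination of at most $t$ characters, then $|\supp\varphi|\geq\vartheta_n(t)$.
\end{theorem}

\section{Ranks of operators on generic division algebras}\label{sec-uncertainty}

This section is devoted to the following theorem.

\begin{theorem}\label{thm-uncertainty}
Let $\Psi\in\End_Z(D)$ be a non-zero operator of length at most $t$, where $1\le t\le n^2$. Then
\[\rk_Z\Psi\geq\vartheta_n(t).\]
\end{theorem}

\subsection{The symbol algebra}
Let $Q$ be the ring of Laurent polynomials in two variables $\alpha,\beta$ subject to $\beta\alpha=\zeta\alpha\beta$. For $\gamma=(\gamma_1,\gamma_2)\in\ZZ^2$, put $e_\gamma=\alpha^{\gamma_1}\beta^{\gamma_2}$. Then $e_\gamma e_\eta=\zeta^{\gamma_2\eta_1}e_{\gamma+\eta}$, and so
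\begin{equation}\label{eq-commute}
e_\gamma e_\eta=\zeta^{\langle\gamma,\eta\rangle}e_\eta e_\gamma,\qquad\langle\gamma,\eta\rangle=\gamma_2\eta_1-\gamma_1\eta_2.
\end{equation}
The pairing $\langle-,-\rangle$ is perfect on $G=(\ZZ/n)^2$.

We order $\ZZ^2$ lexicographically. For $0\neq f\in Q$, let $\val(f)$ be the least exponent occurring in $f$. We call its image in $G$ the \emph{class} of $f$. Since $\val(ff')=\val(f)+\val(f')$, the ring $Q$ is a domain. Its ring of central fractions
\[\Delta=\bigoplus_{0\le i,j<n}F\alpha^i\beta^j,\qquad F=\CC(\alpha^n,\beta^n),\]
is a central division algebra of degree $n$ over $F$. We index the coordinates with respect to the displayed basis by $G$.

\begin{lemma}\label{lem-classes}\leavevmode
\begin{enumerate}
\item Non-zero elements of $Q$ with pairwise distinct classes are linearly independent over $F$.
\item Every $F$-subspace $A\subset\Delta$ has a basis consisting of elements of $Q$ with pairwise distinct classes.
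\end{enumerate}
\end{lemma}

\begin{proof}
For (1), clear the denominators in a linear relation, so that its coefficients lie in $\CC[\alpha^{\pm n},\beta^{\pm n}]$. Multiplication by a non-zero coefficient does not change the class. Hence the non-zero summands have pairwise distinct least exponents, and their sum cannot vanish.

For (2), we argue by induction on $\dim A$. Choose $0\neq a\in A\cap Q$ and let $g$ be its class. The $g$-th coordinate of $a$ is non-zero. Therefore the elements of $A$ whose $g$-th coordinate vanishes form a complement $A'$ to $Fa$. No element of $A'\cap Q$ has class $g$, so we conclude by applying the induction hypothesis to $A'$.
\end{proof}

\begin{lemma}\label{lem-symbol}
Let $\Psi\in\End_F(\Delta)$ be non-zero and of length at most $t\le n^2$. Then $\rk_F\Psi\geq\vartheta_n(t)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-classes}(2) to the span of the left coefficients of $\Psi$, and multiply $\Psi$ by a suitable element of $F^\times$. We may then assume that
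\[\Psi(\xi)=\sum_{i=1}^{t'}a_i\xi b_i,\qquad 1\le t'\le t,\]
where all $a_i,b_i$ are non-zero elements of $Q$ and the $a_i$ have pairwise distinct classes. Let $\sigma$ be the minimum of $\val(a_i)+\val(b_i)$, and let $I$ be the set of indices at which it is attained.

Fix $\eta\in\ZZ^2$. All exponents occurring in $\Psi(e_\eta)$ are at least $\eta+\sigma$. Only the lowest terms of $a_i$ and $b_i$ with $i\in I$ contribute to the exponent $\eta+\sigma$. For $i\in I$, write the product of these two lowest terms as $\kappa_ie_\sigma$ with $\kappa_i\in\CC^\times$. Moving $e_\eta$ to the left by means of \eqref{eq-commute}, we obtain
\[\Psi(e_\eta)=\varphi(\eta)\,e_\eta e_\sigma+(\text{terms of larger exponent}),\qquad
\varphi(\eta)=\sum_{i\in I}\kappa_i\,\zeta^{\langle\val(a_i),\eta\rangle}.\]
The characters of $G$ occurring in $\varphi$ are pairwise distinct, since the $a_i$ have distinct classes. Hence $\varphi\neq0$, and Theorem \ref{thm-meshulam} gives $|\supp\varphi|\geq\vartheta_n(t)$.

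If $\varphi(\eta)\neq0$, the class of $\Psi(e_\eta)$ is that of $\eta+\sigma$. Letting $\eta$ run through representatives of $\supp\varphi$, we get $|\supp\varphi|$ elements in the image of $\Psi$ with distinct classes. They are linearly independent by Lemma \ref{lem-classes}(1).
\end{proof}

\subsection{Specialization argument}

\begin{proof}[Proof of Theorem \ref{thm-uncertainty}]
Write $\Psi(\xi)=\sum_{i=1}^ta_i\xi b_i$ and put $\rho=\rk_Z\Psi>0$. After multiplying $\Psi$ by a non-zero central element, we may assume that the $a_i$ and $b_i$ are noncommutative polynomials in the generic matrices. The operator
\[\Psi_X\colon\xi\mapsto\sum_{i=1}^t a_i(X)\,\xi\,b_i(X)\]
on $n\times n$ matrices is then given by an $n^2\times n^2$ matrix whose entries are complex polynomials in the entries of $X$. Its generic rank is $\rho$, because $D\otimes_Z\KK=\M_n(\KK)$.

Let $\overline F$ be an algebraic closure of $F$, and fix an isomorphism $\Delta\otimes_F\overline F\cong\M_n(\overline F)$. The tuples $X\in\M_n(\overline F)^m$ with $\rk\Psi_X=\rho$ form a non-empty Zariski open set. As $F$ is infinite, $\Delta^m$ is Zariski dense in $\M_n(\overline F)^m$, so this open set contains a point $X\in\Delta^m$. For this point, $\Psi_X$ is the scalar extension of an operator on $\Delta$ of rank $\rho$ and of length at most $t$. Lemma \ref{lem-symbol} gives $\rho\geq\vartheta_n(t)$.
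\end{proof}

Let $C=\diag(1,\zeta,\dots,\zeta^{n-1})$, and let $S$ be the cyclic permutation matrix satisfying $SC=\zeta CS$. The matrices $S^iC^j$ with $0\le i,j<n$ form a basis of $\M_n(\CC)$. Together with \eqref{eq-prime}, the next proposition completes the proof of Theorem \ref{thm-intro-uncertainty}.

\begin{proposition}\label{prop-sharp}
For $1\le t\le n$, there is a non-zero operator on $D$ of length at most $t$ whose kernel has dimension at least $(t-1)n$.
\end{proposition}

\begin{proof}
Evaluation at $(X_1,X_2)=(S,C)$ shows that the elements $X_1^iX_2^j$ with $0\le i,j<n$ form a basis of $D$ over $Z$. The system
\[\sum_{i=0}^{t-1}X_1^iX_2^j\,b_i=0\qquad(0\le j\le t-2)\]
consists of $t-1$ right $D$-linear equations in $t$ unknowns, so it has a non-zero solution $(b_i)$. The operator $\Psi(\xi)=\sum_iX_1^i\xi b_i$ is non-zero by \eqref{eq-azumaya}, and it commutes with left multiplication by $X_1$. Hence its kernel contains $X_1^iX_2^j$ for all $0\le i<n$ and $0\le j\le t-2$.
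\end{proof}

\section{Moving relations}\label{sec-relations}

\subsection{The lower bound}

\begin{theorem}\label{thm-lower}
Let $(r_1,\dots,r_s)$ be a moving relation in $D_n$ with $2\le s\le n^2+1$. Then
\[\mdeg(r_1,\dots,r_s)\geq\vartheta_n(s-1).\]
In particular, the degree is at least $p(p+2-s)$ if $n=p$ is a prime and $s\le p+1$.
\end{theorem}

The proof uses Razmyslov's transform in the following form.

\begin{lemma}\label{lem-transform}
Let $g_l,r_l,z_a,y_a\in\M_n(\KK)$. If
\[\sum_l\tr(g_l\delta)\,r_l=\sum_a z_a\,\delta\,y_a\qquad\text{for all }\delta\in\M_n(\CC),\]
then
\[\sum_l r_l\,\xi\,g_l=\sum_a\tr(y_a\xi)\,z_a\qquad\text{for all }\xi\in\M_n(\KK).\]
\end{lemma}

\begin{proof}
Let $E_{jk}$ denote the matrix units. Taking $\delta=E_{jk}$ and comparing the $(i,h)$-entries, we get
\[\sum_l(r_l)_{ih}(g_l)_{kj}=\sum_a(z_a)_{ij}(y_a)_{kh}.\]
This is the $(i,j)$-entry of the second identity for $\xi=E_{hk}$. The general case follows by $\KK$-linearity.
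\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Fix a realization $r_l=uL^{-1}v_l$ of size $N$, and put $z=uL^{-1}=(z_1,\dots,z_N)\in D^N$.

\medskip
\textbf{Step 1.} We first normalize the relation. Choose a minimal subset of the $r_l$ that is dependent over $Z$. It has at least two elements, as no $r_l$ is zero. After renumbering, we have
\begin{equation}\label{eq-relation}
c_1r_1+\dots+c_{t}r_{t}+c_{t+1}r_{t+1}=0,\qquad c_l\in Z,\quad c_{t+1}=1,
\end{equation}
where $1\le t\le s-1$ and $r_1,\dots,r_t$ are independent over $Z$. The $r_l$ are independent over $\CC$, so one of $c_1,\dots,c_t$ is non-constant. Since the characteristic is zero, there is an index $i$ such that this coefficient has a non-zero derivative with respect to some entry of $X_i$.

\medskip
\textbf{Step 2.} Next we differentiate. For $\delta\in\M_n(\CC)$, let $\partial_\delta$ be the derivation of $\KK$ obtained by moving $X_i$ in the direction $\delta$ and fixing the other matrices. It acts entrywise on $\M_n(\KK)$. There are unique matrices $g_l\in\M_n(\KK)$ such that
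\[\partial_\delta c_l=\tr(g_l\delta)\qquad\text{for all }\delta.\]
As $c_l$ is invariant under conjugation, $g_l$ is equivariant, and so $g_l\in D$. By Step 1, the elements $g_1,\dots,g_t$ are not all zero, whereas $g_{t+1}=0$.

Differentiating $zL=u$ gives $\partial_\delta z=-z\,(A_i\delta)\,L^{-1}$. Hence
\[\partial_\delta r_l=-\sum_{a=1}^Nz_a\,\delta\,(A_iL^{-1}v_l)_a.\]
Applying $\partial_\delta$ to \eqref{eq-relation}, we therefore obtain
\begin{equation}\label{eq-derivative}
\sum_{l=1}^t\tr(g_l\delta)\,r_l=\sum_{a=1}^Nz_a\,\delta\,y_a,\qquad\text{where }
y_a=\sum_{l=1}^{t+1}c_l\,(A_iL^{-1}v_l)_a\in D.
\end{equation}

\medskip
\textbf{Step 3.} Consider the operator $\Psi(\xi)=\sum_{l=1}^tr_l\,\xi\,g_l$ on $D$. The tensor $\sum_{l=1}^t r_l\otimes g_l$ is non-zero, because $r_1,\dots,r_t$ are independent over $Z$ and some $g_l$ is non-zero. Thus $\Psi\neq0$ by \eqref{eq-azumaya}.

By \eqref{eq-derivative} and Lemma \ref{lem-transform}, the image of $\Psi$ lies in the $Z$-span of $z_1,\dots,z_N$. Theorem \ref{thm-uncertainty} now yields
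\[N\geq\rk_Z\Psi\geq\vartheta_n(t)\geq\vartheta_n(s-1).\]
The last assertion follows from \eqref{eq-prime}.
\end{proof}

\subsection{Shortening the Cayley--Hamilton relation}
Let $X$ be a generic matrix, and write its characteristic polynomial as $\sum_{i=0}^nc_iT^i$. Thus $c_n=1$ and $c_{n-1}=-\tr X$. Following the idea of \cite{DM17}, we multiply the equation $\sum c_iX^i=0$ on the right by further matrices, and then eliminate terms by taking left linear combinations.

\begin{lemma}\label{lem-vandermonde}
Let $t\le n$, and let $X,Y_0,\dots,Y_{t-1}$ be distinct generic matrices. Then the $t\times t$ matrix over $D$ with entry $X^iY_j$ in row $j$ and column $i$, where $0\le i,j<t$, is invertible. The same holds if $Y_j=Y^j$ for a generic matrix $Y\neq X$.
\end{lemma}

\begin{proof}
It suffices to check invertibility at one point. Take $X=S$ and $Y_j=C^j$. Since $S^iC^j=\zeta^{ij}C^jS^i$, the block matrix becomes
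\[\diag(C^j)\cdot(\zeta^{ij})_{j,i}\cdot\diag(S^i).\]
The middle factor is a Vandermonde matrix with distinct nodes.
\end{proof}

\begin{theorem}\label{thm-upper}
Let $2\le s\le n+1$ and $m\geq n+3-s$. Then $D_n$ contains a moving relation with $s$ terms and of degree at most $n(n+2-s)+n+2$.
\end{theorem}

\begin{proof}
Put $t=n+1-s$, so that $0\le t\le n-1$, and choose distinct generic matrices $X,Y_0,\dots,Y_t$. By Lemma \ref{lem-vandermonde}, there are unique $w_0,\dots,w_t\in D$ with $w_t=1$ such that the elements
\[r_i=\sum_{j=0}^tw_jX^iY_j\qquad(0\le i\le n)\]
vanish for $i<t$. We claim that $(r_t,\dots,r_n)$ has the required properties.

\medskip
\textbf{Step 1.} We show that it is a moving relation. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq-short}
\sum_{i=t}^nc_ir_i=\sum_{j=0}^tw_j\Big(\sum_{i=0}^nc_iX^i\Big)Y_j=0.
\end{equation}
By the proof of Lemma \ref{lem-vandermonde}, the $w_j$ are defined at the point $X=S$, $Y_j=C^j$. Write
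\[\pi(T)=\prod_{l=0}^{t-1}(T-\zeta^l)=\sum_{j=0}^t\pi_jT^j.\]
We have
\[\sum_{j=0}^t(\pi_jC^{t-j})\,S^iC^j=\pi(\zeta^i)\,C^tS^i,\]
and this vanishes for $i<t$. By uniqueness, the value of $w_j$ at our point is $\pi_jC^{t-j}$, and that of $r_i$ is $\pi(\zeta^i)C^tS^i$. For $t\le i\le n-1$, these values are linearly independent.

Consequently \eqref{eq-short} is the only linear relation over $Z$ among $r_t,\dots,r_n$, up to a factor. The ratio $c_{n-1}/c_n=-\tr X$ is not constant, so there is no relation over $\CC$.

\medskip
\textbf{Step 2.} We construct a realization. Introduce unknowns $z_{ij}$ for $0\le i\le n$ and $0\le j\le t$, and $\rho_i$ for $t\le i\le n$. Impose the equations
\begin{align*}
z_{0t}&=1,\\
z_{i+1,j}-z_{ij}X&=0&&(0\le i<n,\ 0\le j\le t),\\
\textstyle\sum_jz_{ij}Y_j&=0&&(0\le i<t),\\
\textstyle\rho_i-\sum_jz_{ij}Y_j&=0&&(t\le i\le n).
\end{align*}
This is a square system of the form $zL=u$, where $L$ is a pencil of size
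\[(n+1)(t+1)+s=n(n+2-s)+n+2.\]
By Lemma \ref{lem-vandermonde}, it has exactly one solution over $D$, namely $z_{ij}=w_jX^i$ and $\rho_i=r_i$. Hence $L$ is invertible over $D$, and we obtain a realization of $(r_t,\dots,r_n)$ of the stated size.
\end{proof}

\section{Application: central rational functions}\label{sec-central}

\begin{theorem}\label{thm-central}
Let $n\geq2$.
\begin{enumerate}
\item Every $c\in Z_n\setminus\CC$ satisfies $\mdeg(c)\geq n^2$.
\item Let $c_k$, with $0\le k<n$, be a coefficient of the characteristic polynomial of a generic matrix $X$. Then $\mdeg(c_k)\le 2n^2+n$. If $m\geq n+1$, then $\mdeg(c_k)\le n^2+n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $c=uL^{-1}v$ be a realization of size $N$ and put $z=uL^{-1}$. Choose a matrix $X_i$ on which $c$ depends. As in Step 2 of the proof of Theorem \ref{thm-lower}, there is $0\neq g\in D$ such that
\[\tr(g\delta)\cdot1=\partial_\delta c=-\sum_{a=1}^Nz_a\,\delta\,(A_iL^{-1}v)_a\qquad\text{for all }\delta.\]
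By Lemma \ref{lem-transform}, the image of $\xi\mapsto\xi g$ lies in the $Z$-span of $z_1,\dots,z_N$. This image is all of $D$, since $D$ is a division algebra. Thus $N\geq n^2$.

For (2), suppose first that $m\geq n+1$, and choose further generic matrices $Y_0,\dots,Y_{n-1}$. Introduce unknowns $z_{ij}$ for $0\le i\le n$ and $0\le j<n$, and one more unknown $\rho$. Impose the equations
\begin{align*}
z_{i+1,j}-z_{ij}X&=0&&(0\le i,j<n),\\
\textstyle\sum_jz_{ij}Y_j&=0&&(0\le i<n,\ i\neq k),\\
\textstyle\sum_jz_{kj}Y_j&=1,\\
\textstyle\rho+\sum_jz_{nj}Y_j&=0.
\end{align*}
This is a square system of size $n^2+n+1$, and it has a unique solution by Lemma \ref{lem-vandermonde}. For this solution, the Cayley--Hamilton theorem gives
\[\rho=-\sum_jz_{0j}X^nY_j=\sum_{i<n}c_i\sum_jz_{0j}X^iY_j=c_k.\]

For arbitrary $m\geq2$, take $Y_j=Y^j$ with $Y\neq X$ a generic matrix. To keep the system linear in $Y$, we use Horner's rule. Put $h_{i,n-1}=z_{i,n-1}$, and add the unknowns and equations
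\[h_{ij}=z_{ij}+h_{i,j+1}Y\qquad(0\le i\le n,\ 0\le j\le n-2).\]
Then replace each sum $\sum_jz_{ij}Y^j$ by $h_{i0}$. The new system has size
\[n^2+n+1+(n+1)(n-1)=2n^2+n.\]
By the last assertion of Lemma \ref{lem-vandermonde} it has a unique solution, and again $\rho=c_k$.
\end{proof}

The lower bound also applies to functions with a central power.

\begin{corollary}
Let $r\in D_n$ and $k\geq1$. If $r^k\in Z_n\setminus\CC$, then $\mdeg(r)\geq n^2/k$.
\end{corollary}

\begin{proof}
Let $r=uL^{-1}v$ be a realization of size $N$. The block triangular system
\[z^{(1)}L=u,\qquad z^{(j+1)}L-z^{(j)}vu=0\quad(1\le j<k)\]
has a unique solution, and it satisfies $z^{(k)}v=r^k$. This is a realization of $r^k$ of size $kN$, so $kN\geq n^2$ by Theorem \ref{thm-central}(1).
\end{proof}

\begin{thebibliography}{CHSY03}

\bibitem[Ami72]{Ami72}
S.~A. Amitsur, \emph{On central division algebras}, Israel J. Math. \textbf{12} (1972), 408--420.

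\bibitem[BK13]{BK13}
M.~Bre\v{s}ar and I.~Klep, \emph{A local-global principle for linear dependence of noncommutative polynomials}, Israel J. Math. \textbf{193} (2013), 71--82.

\bibitem[CHSY03]{CHSY03}
J.~F. Camino, J.~W. Helton, R.~E. Skelton, and J.~Ye, \emph{Matrix inequalities: a symbolic procedure to determine convexity automatically}, Integral Equations Operator Theory \textbf{46} (2003), 399--454.

\bibitem[CR99]{CR99}
P.~M. Cohn and C.~Reutenauer, \emph{On the construction of the free field}, Internat. J. Algebra Comput. \textbf{9} (1999), 307--323.

\bibitem[DM17]{DM17}
H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem[Dre95]{Dre95}
V.~Drensky, \emph{New central polynomials for the matrix algebra}, Israel J. Math. \textbf{92} (1995), 235--248.

\bibitem[For72]{For72}
E.~Formanek, \emph{Central polynomials for matrix rings}, J. Algebra \textbf{23} (1972), 129--132.

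\bibitem[For91]{For91}
E.~Formanek, \emph{The polynomial identities and invariants of $n\times n$ matrices}, CBMS Regional Conference Series in Mathematics, vol.~78, Amer. Math. Soc., 1991.

\bibitem[IQS17]{IQS17}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

\bibitem[Mes06]{Mes06}
R.~Meshulam, \emph{An uncertainty inequality for finite abelian groups}, European J. Combin. \textbf{27} (2006), 63--67.

\bibitem[Raz73]{Raz73}
Yu.~P. Razmyslov, \emph{On a problem of Kaplansky}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 483--501.

\bibitem[Tao05]{Tao05}
T.~Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127.

\bibitem[Vol18]{Vol18}
J.~Vol\v{c}i\v{c}, \emph{Matrix coefficient realization theory of noncommutative rational functions}, J. Algebra \textbf{499} (2018), 397--437.

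\bibitem[Zha26]{Zha26}
X.~Zhang, \emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.

\end{thebibliography}

\end{document}
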